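\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbM}{\mathbb M}
\newcommand{\botimes}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Tensoring with type I algebras]{A short proof that tensoring with type~I algebras preserves elementarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farah and Ghasemi that tensor products of tracial von Neumann algebras, one of which has type~I, respect elementary equivalence and elementary embeddings. It is a back-and-forth argument with step functions, and it needs neither direct integrals nor separability.
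\end{abstract}

\maketitle

Whether the theory of a product is determined by the theories of its factors depends on the product. For direct and reduced products it is, by the work of Feferman and Vaught (\cite{FV}). For free products of tracial von Neumann algebras it is not, by a recent result of Peterson (\cite{Pe}). The question for their tensor products was raised by Jekel (\cite[\S 5.1]{Je}), and Farah and Ghasemi settled the following case (\cite[Theorem~1]{FG}; see \S\ref{S.elementarity} for the conventions).

\begin{thm}\label{T.tensor}
Let $M$ and $N$ be tracial von Neumann algebras, and suppose that $M$ or $N$ has type~I.
\begin{enumerate}
\item\label{I.equiv} If $M_1\equiv M$ and $N_1\equiv N$, then $M_1\botimes N_1\equiv M\botimes N$.
\item\label{I.prec} If $M_1\preceq M$ and $N_1\preceq N$, then the natural inclusion of $M_1\botimes N_1$ into $M\botimes N$ is elementary.
\end{enumerate}
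\end{thm}

The proof in \cite{FG} has two main ingredients. One is a computation of the invariants of a type~I algebra from its theory. The other is the preservation of elementarity by direct integrals, which is deduced from a Feferman--Vaught theorem that translates formulas into monotone formulas about measure algebras. Ben Yaacov, Ibarluc\'ia, and Tsankov reproved and generalized this preservation result using their theory of affine logic (\cite[\S 18]{BIT}). Over atomless spaces it also follows from quantifier elimination for randomizations (\cite{BK}, \cite{BY}), as is noted in \cite{FG} and \cite{GJ}.

Our proof uses neither ingredient. If $A$ is abelian, then step functions are dense in $A\botimes M$, and so quantifiers need only range over step functions. Given a step function on one side, we answer it on the other side by copying its partition and answering each of its values separately. The answer is again a step function, so there is nothing to check about measurability. The trace is an average, so the error does not grow with the number of steps. This argument, carried out in \S\ref{S.steps}, changes both tensor factors at once and treats atoms, diffuse parts, and infinite direct sums together. In \S\ref{S.typeI} three universal formulas reduce Theorem~\ref{T.tensor} to this situation.

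Answering coordinate by coordinate is the classical way of playing Ehrenfeucht--Fra\"iss\'e games on products (see \cite{Ho} for these games, and \cite{GS}, \cite{HP} for their continuous versions). Algebras of step functions are the bounded Boolean powers of discrete model theory (\cite{BN}), and they also appear as the simple randomizations of \cite{KP}. The contribution of this note is the observation that these devices suffice for the whole of Theorem~\ref{T.tensor}.

\section{Preliminaries}

We refer to \cite{Ta} for von Neumann algebras, to \cite{BBHU} for continuous logic, and to \cite{FHS} for the axiomatization of tracial von Neumann algebras. Throughout, an \emph{algebra} is a von Neumann algebra, with a possibly nonseparable predual, equipped with a faithful normal tracial state $\tau$. Inclusions are unital and preserve the trace.

\subsection{Elementarity}\label{S.elementarity}
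The atomic formulas are the expressions $\re\tau(w(\bar x))$, where $w$ is a $*$-polynomial. All other formulas are obtained from these by applying continuous functions $\bbR^k\to\bbR$ (the connectives) and the quantifiers $\sup$ and $\inf$. By rescaling we may assume that every variable ranges over the operator norm unit ball. Accordingly, \emph{all tuples consist of contractions}. The interpretation $\varphi^M$ of a formula $\varphi$ in an algebra $M$ is $\|\cdot\|_2$-continuous, and it is bounded by a constant independent of $M$.

We write $M\equiv N$ if $\varphi^M=\varphi^N$ for all sentences $\varphi$. We write $M\preceq N$ if $M\subseteq N$ and $\varphi^M(\bar a)=\varphi^N(\bar a)$ for all formulas $\varphi$ and all tuples $\bar a$ in $M$. By the compactness theorem, if $M\equiv N$ then $M$ and $N$ embed elementarily into a common algebra.

\subsection{Two standard lemmas}
Let $F$ be a finite nonempty set of formulas in the variables $\bar x$. For tuples $\bar a$ in $M$ and $\bar b$ in $N$, write
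\[
\bar a\sim_F\bar b\quad\text{if}\quad |\psi^M(\bar a)-\psi^N(\bar b)|<1\text{ for all }\psi\in F.
\]
Smaller tolerances are obtained by rescaling the formulas. The first lemma is the usual inductive step of the Ehrenfeucht--Fra\"iss\'e theorem. The formulas in its proof play the role of the formulas $\xi_\alpha$ in \cite[\S 3]{FG}.

\begin{lemma}\label{L.extension}
For every finite nonempty set $F$ of formulas in $\bar x,y$ there is a finite nonempty set $F'$ of formulas in $\bar x$ with the following property. If $\bar a$ and $\bar b$ are tuples in any algebras $M$ and $N$, and $\bar a\sim_{F'}\bar b$, then for every contraction $c\in M$ there is a contraction $d\in N$ such that $(\bar a,c)\sim_F(\bar b,d)$.
\end{lemma}

\begin{proof}
The vectors $(\psi^M(\bar a,c))_{\psi\in F}$, for all $M$, $\bar a$, and $c$, form a bounded subset of $\bbR^F$. Fix a finite $S\subseteq\bbR^F$ such that each of them is at distance less than $1/3$ from $S$ in the max norm. Let $F'$ consist of the formulas
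\[
\theta_s(\bar x)=3\inf_y\max_{\psi\in F}|\psi(\bar x,y)-s_\psi|,\qquad s\in S.
\]
Given $c$, choose $s\in S$ with $|\psi^M(\bar a,c)-s_\psi|<1/3$ for all $\psi\in F$. Then $\theta_s^M(\bar a)<1$, and therefore $\theta_s^N(\bar b)<2$. Hence some contraction $d\in N$ satisfies $|\psi^N(\bar b,d)-s_\psi|<2/3$ for all $\psi\in F$, and this $d$ is as required.
\end{proof}

The second lemma is well known (see \cite[Lemma~4.5]{FG}). We include a direct proof.

\begin{lemma}\label{L.matrices}
If $M\preceq N$ and $n\geq 1$, then $\bbM_n(M)\preceq\bbM_n(N)$.
\end{lemma}

\begin{proof}
Let $E(M)\subseteq\bbM_n(M)$ be the set of matrices whose entries are contractions. It contains the unit ball and is contained in the ball of radius $n$. With $f(t)=\max(1,t)^{-1/2}$, the map $\kappa(X)=Xf(X^*X)$ is a retraction of $E(M)$ onto the unit ball. Approximating $f$ by polynomials on $[0,n^2]$ shows that $\kappa$ is a norm limit of $*$-polynomials, uniformly in $M$ and $X\in E(M)$.

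It follows by induction that for every formula $\varphi$ the quantity
\[
\varphi^{\bbM_n(M)}(\kappa(X_1),\dots,\kappa(X_k))
\]
is a limit, uniformly in $M$ and $X_1,\dots,X_k\in E(M)$, of formulas evaluated in $M$ at the entries of these matrices. Indeed, the trace of a $*$-polynomial in matrices is the trace of a $*$-polynomial in their entries, which gives the atomic case. Connectives are uniformly continuous on bounded sets. Since $\kappa$ is onto, a quantifier over the unit ball of $\bbM_n(M)$ amounts to $n^2$ quantifiers over the unit ball of $M$. The approximating formulas agree in $M$ and $N$ at entries from $M$, and $\kappa$ fixes contractions, so the lemma follows.
\end{proof}

\section{Back and forth with step functions}\label{S.steps}

In this section $J$ is a countable (possibly finite) set, and direct sums over $J$ carry the trace determined by fixed weights $\lambda_j>0$ with $\sum_j\lambda_j=1$.

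\begin{theorem}\label{T.steps}
For each $j\in J$, suppose that $M_j\preceq N_j$ and that $A_j\subseteq B_j$ are abelian algebras which are either both diffuse or both equal to $\bbC$. Then
\[
P=\bigoplus_{j\in J}A_j\botimes M_j\quad\text{and}\quad Q=\bigoplus_{j\in J}B_j\botimes N_j
\]
satisfy $P\preceq Q$.
\end{theorem}

\begin{proof}
Identify $A_j$ with $A_j\otimes 1\subseteq P$. A \emph{partition} of $P$ is a family $(p_i)_{i\in I}$ of nonzero projections obtained by splitting the unit of each $A_j$ into finitely many orthogonal projections of $A_j$. Define $j(i)$ by $p_i\in A_{j(i)}$. A \emph{step tuple} over this partition is a tuple of the form
\[
\bar a=\sum_{i\in I}p_i\otimes\bar a_i,\qquad\text{where $\bar a_i$ is a tuple in $M_{j(i)}$}.
\]
The same definitions apply to $Q$. Partitions $(p_i)_{i\in I}$ of $P$ and $(q_i)_{i\in I}$ of $Q$ \emph{match} if they give the same function $i\mapsto j(i)$ and $\tau_P(p_i)=\tau_Q(q_i)$ for all~$i$. We need two observations.
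\begin{enumerate}[(a)]
\item\label{I.dense} Step tuples are $\|\cdot\|_2$-dense among all tuples, both in $P$ and in $Q$.
\item\label{I.refine} If two partitions match, then any refinement of either one is matched by a refinement of the other in which the pieces of $p_i$ correspond to the pieces of $q_i$, for every $i$.
\end{enumerate}
For \ref{I.dense}, the sums $\sum_i p_i\otimes a_i$ over finite partitions of the unit of $A_j$, with $a_i\in M_j$, form a weakly dense $*$-subalgebra of $A_j\botimes M_j$, and such a sum has norm $\max_i\|a_i\|$. Apply the Kaplansky density theorem in each summand, and take a common refinement of the partitions used for the entries of the tuple. For \ref{I.refine}, a projection $q$ in a diffuse algebra has subprojections of every trace in $[0,\tau(q)]$, and in $\bbC$ there is nothing to refine.

\begin{claim}\label{C.main}
For every formula $\varphi(\bar x)$ and every $\varepsilon>0$ there is a finite nonempty set $F$ of formulas in $\bar x$ such that all step tuples $\bar a=\sum_i p_i\otimes\bar a_i$ in $P$ and $\bar b=\sum_i q_i\otimes\bar b_i$ in $Q$ over matching partitions satisfy
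\[
\bar a_i\sim_F\bar b_i\text{ for all }i\quad\Longrightarrow\quad|\varphi^P(\bar a)-\varphi^Q(\bar b)|\leq\varepsilon.
\]
\end{claim}

\begin{proof}
We use induction on $\varphi$, for all $\varepsilon$ at once. If $\varphi$ is atomic, then
\[
\varphi^P(\bar a)-\varphi^Q(\bar b)=\sum_i\tau_P(p_i)\bigl(\varphi^{M_{j(i)}}(\bar a_i)-\varphi^{N_{j(i)}}(\bar b_i)\bigr).
\]
Since $\sum_i\tau_P(p_i)=1$, the set $F=\{\varphi/\varepsilon\}$ works.

Suppose that $\varphi=g(\varphi_1,\dots,\varphi_k)$. On a compact cube containing all values of $(\varphi_1,\dots,\varphi_k)$, choose $\delta>0$ so that changing each argument by at most $\delta$ changes $g$ by at most $\varepsilon$. The union of the sets obtained for $(\varphi_1,\delta),\dots,(\varphi_k,\delta)$ works.

Suppose that $\varphi(\bar x)=\sup_y\psi(\bar x,y)$. Let $F$ work for $(\psi,\varepsilon)$ and let $F'$ be given by Lemma~\ref{L.extension}. To see that $F'$ works for $(\varphi,\varepsilon)$, assume $\bar a_i\sim_{F'}\bar b_i$ for all $i$, and let $c$ be a step contraction in $P$. By \ref{I.refine} we can refine both partitions so that they still match and $c=\sum_i p_i\otimes c_i$. This only repeats the pairs $(\bar a_i,\bar b_i)$, so our assumption still holds. For each $i$, Lemma~\ref{L.extension} gives a contraction $d_i\in N_{j(i)}$ with $(\bar a_i,c_i)\sim_F(\bar b_i,d_i)$. By the choice of $F$, the contraction $d=\sum_i q_i\otimes d_i$ satisfies
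\[
\psi^P(\bar a,c)\leq\psi^Q(\bar b,d)+\varepsilon\leq\varphi^Q(\bar b)+\varepsilon.
\]
Taking the supremum over $c$ and using \ref{I.dense}, we get $\varphi^P(\bar a)\leq\varphi^Q(\bar b)+\varepsilon$. The same argument with $P$ and $Q$ interchanged gives $\varphi^Q(\bar b)\leq\varphi^P(\bar a)+\varepsilon$.

Since $\inf_y\psi=-\sup_y(-\psi)$, the induction is complete.
\end{proof}

A partition of $P$ is also a partition of $Q$, and it matches itself. If $\bar a$ is a step tuple in $P$, then $M_{j(i)}\preceq N_{j(i)}$ shows that the hypothesis in Claim~\ref{C.main} holds with $\bar b_i=\bar a_i$ for every $F$. Hence $\varphi^P(\bar a)=\varphi^Q(\bar a)$ for every $\varphi$. By \ref{I.dense} and continuity, this equality extends to all tuples in $P$.
\end{proof}

\section{Application to type I algebras}\label{S.typeI}

It remains to put the inclusions in Theorem~\ref{T.tensor} into the form considered in Theorem~\ref{T.steps}.

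\subsection{A common decomposition}
A finite von Neumann algebra is the direct sum of a type~I part and a type~II$_1$ part. The former is a direct sum, over some set of integers $n\geq1$, of algebras $\bbM_n(\bbC)\otimes Z_n$ with $Z_n$ abelian. The latter, if nonzero, contains a unital copy of every $\bbM_n(\bbC)$ (see \cite[\S V.1]{Ta}). The following lemma is related to \cite[Proposition~4.3]{FG} and to the proof of \cite[Proposition~4.5]{Fa}. By using elements of the smaller algebra as parameters, we avoid both definable sets and invariants.

\begin{lemma}\label{L.typeI}
Suppose that $A\preceq B$ and that $A$ or $B$ has type~I. Then both have type~I, and the inclusion has the form
\[
\bigoplus_{j\in J}\bbM_{n_j}(\bbC)\otimes A_j\ \subseteq\ \bigoplus_{j\in J}\bbM_{n_j}(\bbC)\otimes B_j,
\]
where $J$ is countable, and for each $j$ the algebras $A_j\subseteq B_j$ are abelian and either both diffuse or both equal to $\bbC$.
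\end{lemma}

\begin{proof}
First, $A$ has type~I. Otherwise $B$ has type~I and $A$ has a nonzero type~II$_1$ summand $zA$. Choose a central projection $z'\in B$ with $z'z\neq0$ and $z'B\cong\bbM_n(C(X))$ for some $n$ and some compact $X$. Multiplying a unital copy of $\bbM_{n+1}(\bbC)$ in $zA$ by $z'$, and evaluating at a suitable point of $X$, gives a nonzero $*$-homomorphism $\bbM_{n+1}(\bbC)\to\bbM_n(\bbC)$, which is impossible.

Splitting off the countably many atoms of the center, write
\[
A=\bigoplus_{j\in J}\bbM_{n_j}(\bbC)\otimes A_j,
\]
where each $A_j$ is abelian and is either diffuse or $\bbC$. Fix $j$. Let $z$ be the unit of the $j$-th summand, and let $e=e_{11}\otimes1$ in this summand. Consider
\begin{equation}\label{eq.three}
\begin{gathered}
\sup_x\|[x,z]\|_2,\qquad\quad \sup_{x,y}\|[exe,eye]\|_2,\\
\sup_x\bigl(\tau(e)\|exe\|_2^2-|\tau(exe)|^2\bigr).
\end{gathered}
\end{equation}
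Each of these three formulas has the same value in $A$ and in $B$.

The first vanishes, so $z$ is central in $B$. Since $zB$ contains $\bbM_{n_j}(\bbC)$ unitally, we have $zB=\bbM_{n_j}(\bbC)\otimes B_j$, where $B_j\supseteq A_j$ is the relative commutant. The normalized trace of $zB$ is the product trace, because $\bbM_{n_j}(\bbC)$ has a unique tracial state.

The second vanishes, so $B_j\cong eBe$ is abelian.

If $A_j=\bbC$, then the third vanishes as well. The equality case of the Cauchy--Schwarz inequality then gives $eBe=\bbC e$, that is, $B_j=\bbC$. If $A_j$ is diffuse, then so is $B_j$: a minimal projection of the abelian algebra $B_j$ would lie under a member of every finite partition of the unit of $A_j$, and would therefore have trace~$0$.

The units of the summands of $A$ add up to $1$. Thus $B$ has the stated form, and in particular it has type~I.
\end{proof}

\subsection{Proof of Theorem~\ref{T.tensor}}
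Suppose that $A\preceq B$, that one of these algebras has type~I, and that $C\preceq D$ are arbitrary algebras. Decompose $A\subseteq B$ as in Lemma~\ref{L.typeI}. By Lemma~\ref{L.matrices} we have $\bbM_{n_j}(C)\preceq\bbM_{n_j}(D)$ for all $j$, and so Theorem~\ref{T.steps} gives
\begin{equation}\label{eq.final}
A\botimes C=\bigoplus_{j}A_j\botimes\bbM_{n_j}(C)\ \preceq\ \bigoplus_{j}B_j\botimes\bbM_{n_j}(D)=B\botimes D.
\end{equation}

By symmetry we may assume in Theorem~\ref{T.tensor} that $M$ has type~I. Part~\eqref{I.prec} is then an instance of \eqref{eq.final}. For part~\eqref{I.equiv}, let $B$ be a common elementary extension of $M$ and $M_1$, and let $D$ be one of $N$ and $N_1$. By Lemma~\ref{L.typeI} applied to $M\preceq B$, the algebra $B$ has type~I. By \eqref{eq.final}, both $M\botimes N$ and $M_1\botimes N_1$ embed elementarily into $B\botimes D$, and hence they are elementarily equivalent. \qed

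\section{Concluding remarks}

In the proof of \eqref{eq.final}, the assumption $A\preceq B$ was applied only to the three universal formulas \eqref{eq.three}. It can therefore be replaced by an algebraic condition on the inclusion $A\subseteq B$: central, abelian, and minimal projections of $A$ remain, respectively, central, abelian, and minimal in $B$.

The results of \cite[\S 3]{FG} and \cite[\S 18]{BIT} concern measurable fields of arbitrary metric structures, and we have not reproved them. They are not needed for Theorem~\ref{T.tensor} because the fields arising there are constant on each piece of a countable partition.

Finally, the argument does not extend as it stands to two II$_1$ factors. The values of a step function can be answered independently because they sit under orthogonal central projections, and this is why the set $F$ in Claim~\ref{C.main} does not depend on the partition. The entries of a matrix have to be answered jointly, and Lemma~\ref{L.matrices} spends $n^2$ quantifiers on each quantifier over $\bbM_n(M)$. It gives no estimate that is uniform in $n$, and so it does not pass to tensor products with the hyperfinite II$_1$ factor.

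\end{document}
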